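\documentclass[reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newenvironment{continued}[1]
 {\par\smallskip\noindent\textit{Example \ref{#1} (continued).}\ }{\par\smallskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{{\,\rm d}}
\newcommand{\br}[1]{\langle #1\rangle}
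\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\EVI}{EVI}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmin}{argmin}

\title[Entropy flows with general transport costs]{Entropy flows with general transport costs:\\ uniqueness, linearity, and Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gradient flows, Evolution variational inequality, Optimal transport, Bregman divergence, Markov semigroups, Minimizing movements}
\subjclass[2020]{49J40, 49Q22, 47D07, 60J27}

\begin{document}

\begin{abstract}
We study the evolution variational inequality (EVI) for the relative entropy and the optimal transport cost of a general ground cost, with no symmetry, triangle inequality, or smoothness. We prove that, as soon as solutions exist from all bounded densities, they are unique and form a linear self-adjoint Markov semigroup. For the Bregman cost of an arbitrary convex function and a log-concave reference measure, we show that this flow exists, is the limit of minimizing movements, and depends continuously on the data. On finite sets, the flows of bounded costs are exactly the irreducible reversible Markov chains.
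\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\paragraph{\em\bfseries Context}
The heat equation is the gradient flow of the entropy in the Wasserstein space \cite{JKO}, and the strongest way to say so is an evolution variational inequality (EVI) \cite{AGS08,MS}. On a metric measure space, the solvability of this particular EVI is the Riemannian curvature condition RCD. It makes the flow unique, linear, and stable \cite{AGS14}.

Aubin-Frankowski, Sodini, and Stefanelli \cite{AFSS} have shown that EVIs remain meaningful when the squared distance is replaced by a general cost. Their uniqueness result comes from a contraction estimate, which needs the cost to be symmetric \cite[Theorem 2.10]{AFSS}. For asymmetric costs such as Bregman divergences, they construct solutions along subsequences and leave uniqueness as a hypothesis \cite[Theorem 3.7]{AFSS}.
\medskip

\paragraph{\em\bfseries Main contributions}
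We remove symmetry in the central case of the theory, where the energy is the entropy and the cost is an optimal transport cost. Let $c:\X\times\Y\to[0,+\infty]$ be a ground cost that vanishes on the graph of a map $S:\X\to\Y$, let $m$ be a probability measure on $\X$, and set $\pi=S_\#m$. The reader may first think of $\X=\Y$ and $S=\mathrm{id}$. Writing $C$ for the Kantorovich cost of $c$ and $H$ for the relative entropy, we consider
\begin{equation}\label{eq:intro}
 \frac{\de^+}{\de t}C(\nu,\mu_t)+\lambda C(\nu,\mu_t)\le H(\nu|m)-H(\mu_t|\pi)\qquad\forall\,\nu\in\calP(\X).
\end{equation}

Our main result, Theorem \ref{thm:main}, says that \emph{existence implies uniqueness and linearity}. If \eqref{eq:intro} can be solved from every bounded density, then its solutions are unique and have the form
\[
 \mu_t=(e^{tL}g_0)\,\pi ,
\]
where $L$ is a self-adjoint Markov generator, determined by the second-order behaviour of $C(m,\cdot)$ at $\pi$. The ground cost is only required to be lower semicontinuous and to have no other zeros. In particular, no nonlinear or non-reversible evolution is an EVI flow of the entropy, whatever the ground cost. Existence from all data cannot be dropped: in Example \ref{ex:nonunique}, one initial datum has a continuum of solutions.

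The proof does not compare two solutions. For the quadratic cost, \eqref{eq:intro} comes down to the inequality $\log\det(I-D^2f)\le-\Delta f$ for Kantorovich potentials $f$. We extract a weak form of this inequality for every cost, and apply it to the solutions of a nonlinear resolvent problem with small data $\pm\eps h$. The two signs bound the Laplace transform of a solution from above and from below. Conservation of mass forces the two bounds to agree.

We then show that the hypothesis holds far outside the metric setting. For continuous costs, it is stable under convergence of $c$ and $m$ (Theorem \ref{thm:stab}). It also follows from the discrete EVI, and in that case the whole minimizing-movement scheme converges (Theorem \ref{thm:mm}). We follow three examples throughout.

\begin{example}[squared distances]\label{ex:dist}
Let $\X=\Y$ be a complete separable metric space, $c=d^2/2$, and $S=\mathrm{id}$. Then $C=W_2^2/2$, and \eqref{eq:intro} is the EVI of \cite{AGS14}.
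\end{example}

\begin{example}[Bregman costs]\label{ex:breg}
Let $\X=\Omega\subset\R^d$ be open and convex, let $u:\Omega\to\R$ be convex, and let $m=e^{-V}\!\de x$. Let $\Y\simeq\R^{d+1}$ be the space of affine functions, and set
\[
 c(x,y)=|u(x)-y(x)|,\qquad Sx=\text{the tangent of $u$ at $x$}.
\]
The map $S$ is defined almost everywhere, and $c(x,Sx')$ is the Bregman divergence of $u$. Theorem \ref{thm:breg} shows that \eqref{eq:intro} is well posed whenever $V-\lambda u$ is convex and $\lambda\ge0$, with no regularity or strict convexity of $u$. For smooth $u$, the flow solves the Fokker--Planck equation of the mirror Langevin diffusion. For polyhedral $u$, it is a random walk. For instance, the two-point finite-volume scheme on \emph{any} Voronoi mesh of a bounded convex domain satisfies \eqref{eq:intro} exactly, with $\lambda=0$.
\end{example}

\begin{example}[the maximum cost]\label{ex:max}
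Let $\X\subset\R^N$ be compact, $\Y=\{1,\dots,N\}$, and $c(x,i)=\max_jx_j-x_i$. Let $m$ be such that the largest coordinate is almost surely unique, and let $Sx$ be its index. Theorem \ref{thm:chains} shows that, as $m$ and $\lambda$ vary, the flows of this one cost are exactly the irreducible reversible Markov chains on $\Y$. Each such chain is therefore the limit of a Jordan--Kinderlehrer--Otto scheme with a static Kantorovich cost.
\end{example}

Theorem \ref{thm:pme} extends uniqueness to the power-law energies that drive porous medium equations. We do not treat arbitrary energies or initial data of infinite entropy, and we do not claim a contraction estimate.
\medskip

\paragraph{\em\bfseries Related work}
For squared distances, linearity and stability of the EVI flow of the entropy are due to Ambrosio, Gigli, and Savar\'e \cite{AGS14}. See \cite{ASZ} for log-concave measures and \cite{AES} for extended distances. Theorems \ref{thm:main}, \ref{thm:stab}, and \ref{thm:breg} are the counterparts of these results for general costs. The recent generation theorems of \cite{CHS,Las} remain in the metric setting. Costs defined on two different spaces appear in \cite{LAF}. Two tools in our proof are borrowed: reweighting a plan by a density, as in \cite{Gig,AGS14}, and proving uniqueness through resolvents, as for martingale problems \cite[Section 4.4]{EK}.

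Bregman transport costs were studied in \cite{CJ,CE}, and mirror Langevin diffusions in \cite{ZPFP,AC}. For regular $u$, the convexity inequality behind the discrete EVI in Theorem \ref{thm:breg} is due to Ahn and Chewi \cite{AC}. Rankin and Wong \cite{RW} prove that minimizing movements converge for smooth costs comparable to a squared Riemannian distance. There, uniqueness comes from the limiting parabolic equation, which is not available in our setting.

Reversible Markov chains are gradient flows of the entropy for the dynamically defined distance of \cite{Maas,Mie,CHLZ}, which depends on the chain. The associated EVI is studied in \cite{EM,Mie}. Theorem \ref{thm:chains} is an analogue, for a Kantorovich cost, of Mielke's theorem that the entropy of every finite reversible chain is semiconvex \cite{Mie}. On finite-volume meshes, the dynamical distances need not converge to $W_2$ \cite{GKM}, whereas the costs of Example \ref{ex:breg} converge under any refinement. Scaling limits of the corresponding walks from a fixed vertex, under further assumptions, are obtained in \cite{BG,BCLR}.
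\medskip

\paragraph{\em\bfseries Plan of the paper}
\textbf{Section \ref{sec:uniq}} contains the main theorem and its proof. \textbf{Section \ref{sec:exist}} deals with stability and minimizing movements, and applies them to Bregman costs. \textbf{Section \ref{sec:chains}} treats finite state spaces.

\section{Uniqueness and linearity for general ground costs}\label{sec:uniq}

\paragraph{\em\bfseries Basic notation}
The spaces $\X$ and $\Y$ are Polish. Measures converge in the narrow sense, and $\Pi(\nu,\mu)$ is the set of couplings of $\nu$ and $\mu$. We set $H(\nu|m)=\int w\log w\de m$ if $\nu=wm$, and $H(\nu|m)=+\infty$ if $\nu\not\ll m$. Recall that $H$ is jointly lower semicontinuous (l.s.c.) and that $H(\cdot|m)$ has compact sublevels. Moreover, $H$ does not increase when one Markov kernel is applied to both arguments (\emph{data processing}). We write $E_\lambda(t)=\int_0^te^{\lambda s}\de s$.
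\medskip

\paragraph{\em\bfseries Costs}
A \emph{transport structure} $\St=(c,m,S)$ consists of an l.s.c.\ function $c:\X\times\Y\to[0,+\infty]$, a measure $m\in\calP(\X)$, and a Borel map $S:\X\to\Y$ such that, with $\pi:=S_\#m$,
\begin{equation}\label{eq:diss}\tag{Diss}
 \text{for $m$-a.e.\ $x$, the point $Sx$ is the only zero of $c(x,\cdot)$ in $\supp\pi$.}
\end{equation}
The cost $C(\nu,\mu):=\min_{\gamma\in\Pi(\nu,\mu)}\int c\de\gamma$ is jointly convex and l.s.c. By \eqref{eq:diss},
\begin{equation}\label{eq:zero}
 C(\nu,\mu)=0\iff\mu=S_\#\nu\qquad\text{whenever }\nu\ll m,\ \mu\ll\pi .
\end{equation}
Unless stated otherwise, a \emph{density} is a probability density with respect to $\pi$. The spaces $L^p$, their norms, and the pairing $\br{\cdot,\cdot}$ also refer to $\pi$. The \emph{lift} of $\mu=g\pi$ is $\hat\mu:=(g\circ S)m$. It satisfies $C(\hat\mu,\mu)=0$ and $H(\hat\mu|m)=H(\mu|\pi)$.

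\subsection{EVI solutions and the main theorem}

We use the exponential-integral form of \eqref{eq:intro}, as in \cite[Definition 2.7]{AFSS}. It makes sense for infinite costs as well.

\begin{definition}[EVI solution, EVI flow]\label{def:evi}
Let $\lambda\in\R$. A curve $(\mu_t)_{t\ge0}$ in $\calP(\Y)$ with $H(\mu_0|\pi)<+\infty$ is an \emph{$\EVI_\lambda$ solution} if
\begin{equation}\label{eq:evi}
 e^{\lambda(t-s)}C(\nu,\mu_t)+E_\lambda(t-s)H(\mu_t|\pi)\le C(\nu,\mu_s)+E_\lambda(t-s)H(\nu|m)
\end{equation}
for all $0\le s<t$ and all $\nu\in\calP(\X)$ with $H(\nu|m)<+\infty$. We say that $\St$ \emph{generates an $\EVI_\lambda$ flow} if at least one $\EVI_\lambda$ solution starts from $g_0\pi$, for every bounded density $g_0$.
\end{definition}

For $\eps>0$ and $\sigma\in L^2$, we set
\[
 T_\eps(\sigma):=\eps^{-2}\,C\big(m,(1+\eps\sigma)\pi\big)
\]
if $1+\eps\sigma$ is a density, and $T_\eps(\sigma):=+\infty$ otherwise. This functional is convex and l.s.c., and $T_\eps(0)=0$.

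\begin{theorem}[Existence implies uniqueness and linearity]\label{thm:main}
Let $\St$ generate an $\EVI_\lambda$ flow. Then there is a strongly continuous semigroup $P_t=e^{tL}$ of linear self-adjoint operators on $L^2$, which preserve positivity and constants and hence act on every $L^p$, with the following properties.
\begin{enumerate}[\rm i)]
\item {\bf Uniqueness.} For every density $g_0$ of finite entropy, $\mu_t=(P_tg_0)\pi$ is the one and only $\EVI_\lambda$ solution starting from $g_0\pi$.
\item {\bf Identification.} As $\eps\downarrow0$, the functionals $T_\eps$ Mosco-converge in $L^2$ to
\[
 T_0(\sigma):=\sup_{f\in D(L)}\Big\{\br{f,\sigma}+\tfrac12\br{f,Lf}\Big\}.
\]
\item {\bf Spectral bound.} We have $\|Lf\|_2^2\ge-\lambda\br{f,Lf}$ for all $f\in D(L)$. In particular, if $\lambda>0$, the spectrum of $-L$ does not meet $(0,\lambda)$.
\end{enumerate}
\end{theorem}

\begin{continued}{ex:dist}
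If $m$ has finite second moment, the hypothesis is the EVI form of the condition $\mathrm{RCD}(\lambda,\infty)$, and $P_t$ is the heat semigroup \cite{AGS14}. The proof below recovers its linearity and self-adjointness without any differential calculus.
\end{continued}

The proof is given in Section \ref{sec:proof}. We first record the continuity of solutions.

\begin{lemma}\label{lem:cont}
Along an $\EVI_\lambda$ solution, $H(\mu_t|\pi)$ is non-increasing. Moreover, $\mu_t=g_t\pi$, where $t\mapsto g_t$ is weakly continuous in $L^1$.
\end{lemma}
\begin{proof}
Taking $\nu=\hat\mu_s$ in \eqref{eq:evi}, first with $s=0$, shows that the entropies are finite and that
\begin{equation}\label{eq:modulus}
 0\le C(\hat\mu_s,\mu_t)\le E_{-\lambda}(t-s)\big(H(\mu_s|\pi)-H(\mu_t|\pi)\big)\qquad\forall\,0\le s<t.
\end{equation}
So the entropy is non-increasing, and the densities are uniformly integrable. Let $t_n\to t$ monotonically, and suppose that $g_{t_n}\rightharpoonup g$ in $L^1$. With $\mu=g\pi$, \eqref{eq:modulus} and lower semicontinuity give $C(\hat\mu_t,\mu)=0$ or $C(\hat\mu,\mu_t)=0$. In both cases $g=g_t$ by \eqref{eq:zero}.
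\end{proof}

\subsection{Calibrations}

The following objects replace smooth test functions.

\begin{definition}[Calibration]
Let $f\in L^\infty$ and $\gamma\in\Pi(m,\rho\pi)$, where $\log\rho\in L^\infty$. The pair $(f,\gamma)$ is a \emph{calibration} if there is $\xi\in L^\infty(m)$ such that
\begin{equation}\label{eq:cal}
 f(y)-\xi(x)\le c(x,y)
\end{equation}
holds $\eta$-a.e.\ for every finite measure $\eta$ on $\X\times\Y$ whose marginals are absolutely continuous with respect to $m$ and $\pi$, and equality holds $\gamma$-a.e. We then denote by $k(y)$ the conditional expectation of $c$ given $y$ under $\gamma$. Note that $k\in L^\infty$.
\end{definition}

Against a calibration, the EVI becomes an inequality that is linear in the solution.

\begin{lemma}[Linear inequality]\label{lem:key}
Let $(f,\gamma)$ be a calibration and let $\mu_t=g_t\pi$ be an $\EVI_\lambda$ solution. Then
\begin{equation}\label{eq:key}
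 \br{f,g_t}+\int_0^t\br{\log\rho+\lambda k,\,g_s}\de s\le\br{f,g_0}\qquad\forall\,t\ge0.
\end{equation}
\end{lemma}
\begin{proof}
Fix $s\ge0$ and $\delta>0$. The plan $\gamma^s:=\frac{g_s}{\rho}(y)\,\gamma$ has second marginal $\mu_s$. Let $\nu$ be its first marginal. By data processing,
\begin{equation}\label{eq:dp}
 H(\nu|m)\le H(\gamma^s|\gamma)=H(\mu_s|\pi)-\br{\log\rho,g_s}.
\end{equation}
Equality holds $\gamma^s$-a.e.\ in \eqref{eq:cal}, so
\[
 C(\nu,\mu_s)\le\int c\de\gamma^s=\br{k,g_s}=\br{f,g_s}-\int\xi\de\nu .
\]
Integrating \eqref{eq:cal} against any coupling of $\nu$ and $\mu_{s+\delta}$, we also get
\[
 C(\nu,\mu_{s+\delta})\ge\br{f,g_{s+\delta}}-\int\xi\de\nu=\br{f,g_{s+\delta}-g_s}+\br{k,g_s}.
\]
We insert these three bounds in \eqref{eq:evi} and divide by $e^{\lambda\delta}$. Since $e^{\lambda\delta}-1=\lambda E_\lambda(\delta)$, the result is
\[
 \br{f,g_{s+\delta}-g_s}+E_{-\lambda}(\delta)\br{\log\rho+\lambda k,g_s}\le E_{-\lambda}(\delta)\big(H(\mu_s|\pi)-H(\mu_{s+\delta}|\pi)\big).
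\]
Take $\delta=t/n$ and sum over $s=0,\delta,\dots,t-\delta$. The right-hand side telescopes and is at most $E_{-\lambda}(\delta)H(\mu_0|\pi)$, which tends to $0$ as $n\to\infty$. The Riemann sums on the left converge by Lemma \ref{lem:cont}.
\end{proof}

We produce calibrations from the Moreau envelopes of $T_\eps$. For $\alpha>0$ and $h\in L^2$, let
\begin{equation}\label{eq:moreau}
 W_\eps(h):=\min_{\sigma\in L^2}\Big\{T_\eps(\sigma)+\frac1{2\alpha}\|\sigma-h\|_2^2\Big\}.
\end{equation}
Let $\sigma_\eps$ be the minimizer, and set $F_\eps:=(h-\sigma_\eps)/\alpha$. The function $W_\eps$ is convex, its gradient is $1/\alpha$-Lipschitz, and $F_\eps=\nabla W_\eps(h)\in\partial T_\eps(\sigma_\eps)$.

\begin{lemma}[Nonlinear resolvent]\label{lem:res}
Let $h\in L^\infty$ with $\eps\|h\|_\infty\le1/4$. Set $\rho_\eps=1+\eps\sigma_\eps$, and let $\gamma_\eps$ be optimal for $C(m,\rho_\eps\pi)$. Then $(\eps F_\eps,\gamma_\eps)$ is a calibration, and
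\begin{equation}\label{eq:bounds}
 \alpha\|F_\eps\|_\infty\le\|h\|_\infty,\quad \|\sigma_\eps\|_\infty\le2\|h\|_\infty,\quad \alpha\|k_\eps\|_\infty\le2\eps\|h\|_\infty,\quad\alpha\|k_\eps\|_1\le\eps^2\|h\|_\infty^2 .
\end{equation}
\end{lemma}
\begin{proof}
Write $f=\eps F_\eps$ and $\gamma=\gamma_\eps$. Since $F_\eps\in\partial T_\eps(\sigma_\eps)$, the plan $\gamma$ maximizes $\int(f(y)-c)\de\gamma'$ among the plans $\gamma'$ whose first marginal is $m$ and whose second marginal has an $L^2$ density. Let $\xi(x)$ be the conditional expectation of $f(y)-c$ given $x$ under $\gamma$. Then $\xi\in L^1(m)$.

Suppose that some $\eta$ with absolutely continuous marginals charges the set $\{f-c>\xi\}$. Restrict $\eta$ to this set, and further to a product of sets on which its marginal densities are bounded. After scaling, we obtain a nonzero measure $\eta$ with first marginal $\theta m$, where $0\le\theta\le1$, and with second marginal at most $\pi$. The plan $\gamma'=(1-\theta(x))\gamma+\eta$ is then admissible, and
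\[
 \int(f-c)\de\gamma'>\int(1-\theta)\xi\de m+\int\theta\xi\de m=\int(f-c)\de\gamma .
\]
This contradiction proves \eqref{eq:cal}. Taking $\eta=\gamma$ and using the definition of $\xi$, we get equality $\gamma$-a.e. Taking $\eta=(\mathrm{id},S)_\#m$, we get $f\circ S\le\xi$. Hence
\begin{equation}\label{eq:uphill}
 f(Sx)\le\xi(x)=f(y)-c(x,y)\le f(y)\qquad\gamma\text{-a.e.}
\end{equation}
Under $\gamma$, the laws of $Sx$ and $y$ are $\pi$ and $\rho_\eps\pi$. Therefore, for every $a\in\R$,
\[
 \int_{\{F_\eps>a\}}\sigma_\eps\de\pi\ge0\ge\int_{\{F_\eps<-a\}}\sigma_\eps\de\pi .
\]
For $a=\|h\|_\infty/\alpha$, the function $\sigma_\eps=h-\alpha F_\eps$ is negative on the first set and positive on the second. Both sets are thus null. This proves the first two bounds, and $1/2\le\rho_\eps\le3/2$. By \eqref{eq:uphill}, $\xi$ is bounded and $c\le2\|f\|_\infty$ holds $\gamma$-a.e., which gives the third bound. Finally, comparison with $\sigma=0$ in \eqref{eq:moreau} yields $\|k_\eps\|_1\le2\br{k_\eps,\rho_\eps}=2\eps^2T_\eps(\sigma_\eps)\le\eps^2\|h\|_2^2/\alpha$.
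\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first compute the Laplace transform of an arbitrary solution. All the assertions then follow from that formula.
\smallskip

\textbf{Laplace transforms.} Fix $\alpha>0$ and $h\in L^\infty$. Let $g_t\pi$ be any $\EVI_\lambda$ solution, and set $\bar g:=\int_0^\infty e^{-\alpha t}g_t\de t\in L^1$. We write \eqref{eq:key} for the calibration of Lemma \ref{lem:res}, multiply by $\alpha e^{-\alpha t}/\eps$, and integrate in $t$. Since $\alpha F_\eps=h-\sigma_\eps$, we obtain
\[
 \br{h+r_\eps,\bar g}\le\br{F_\eps,g_0},\qquad r_\eps:=\frac{\log(1+\eps\sigma_\eps)-\eps\sigma_\eps+\lambda k_\eps}{\eps}.
\]
By \eqref{eq:bounds}, $r_\eps$ is bounded in $L^\infty$ and tends to $0$ in $L^1$, so $\br{r_\eps,\bar g}\to0$. Let $F$ be a weak-$*$ limit point of $F_\eps$ in $L^\infty$ as $\eps\downarrow0$. Let $F'$ be such a limit point for the datum $-h$. Neither of them depends on the solution, and
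\begin{equation}\label{eq:sandwich}
 -\br{F',g_0}\le\br{h,\bar g}\le\br{F,g_0}.
\end{equation}
By hypothesis, $g_0$ can be any bounded density. Hence $F+F'\ge0$. On the other hand, $\int\sigma_\eps\de\pi=0$ gives $\alpha\int F\de\pi=\int h\de\pi=-\alpha\int F'\de\pi$. Thus $F'=-F$. It follows that the limit point is unique, and we denote it by $B_\alpha h$. Now \eqref{eq:sandwich} reads
\begin{equation}\label{eq:laplace}
 \int_0^\infty e^{-\alpha t}\br{h,g_t}\de t=\br{B_\alpha h,g_0}\qquad\forall\,\alpha>0,\ h\in L^\infty .
\end{equation}
A bounded continuous function is determined by its Laplace transform. So $g_t$ is determined by $g_0$, and it is an affine function of $g_0$ on the set of bounded densities.
\smallskip

\textbf{The semigroup.} By homogeneity and density, $g_0\mapsto g_t$ extends to a linear operator $P_t$ on $L^1$ that preserves positivity and mass. Lemma \ref{lem:cont} gives $P_t1=1$, so $P_t$ is a contraction on every $L^p$. Time shifts of solutions are solutions, so uniqueness gives $P_{t+s}=P_tP_s$. By Lemma \ref{lem:cont}, the semigroup is weakly continuous on $L^2$, and hence strongly continuous. Let $L$ be its generator, and set $R_\alpha=(\alpha-L)^{-1}$. Then \eqref{eq:laplace} says that $B_\alpha=R_\alpha^*$ on $L^\infty$.
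\smallskip

\textbf{Data of finite entropy.} To complete i), we check \eqref{eq:evi} for $\mu_t=(P_tg_0)\pi$, where $g_0$ is any density. By the semigroup property we may take $s=0$. Let $\nu$ have finite entropy, and let $\gamma$ be optimal for $C(\nu,\mu_0)$. Condition $\gamma$ on $\{g_0(y)\le j\}$, and call the marginals $\nu^j$ and $g_0^j\pi$. The densities $g_0^j$ are bounded and converge to $g_0$ in $L^1$. Up to factors tending to $1$, the measures $\nu^j$ increase to $\nu$. Hence $H(\nu^j|m)\to H(\nu|m)$ and $\limsup_jC(\nu^j,g_0^j\pi)\le C(\nu,\mu_0)$. The inequality holds for $\nu^j$ and $g_0^j$, and its left-hand side is l.s.c., so it passes to the limit.
\smallskip

\textbf{Self-adjointness and identification.} We have shown that $\nabla W_\eps(h)\rightharpoonup R_\alpha^*h$ in $L^2$ for bounded $h$. The gradients are equi-Lipschitz, so this holds for all $h\in L^2$. Consequently,
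\[
 W_\eps(h)=\int_0^1\br{\nabla W_\eps(sh),h}\de s\ \longrightarrow\ W_0(h):=\tfrac12\br{R_\alpha^*h,h}.
\]
The subgradient inequality for $W_\eps$ passes to the limit, so $R_\alpha^*h$ is a subgradient of $W_0$ at $h$. Since $\nabla W_0=\frac12(R_\alpha+R_\alpha^*)$, the operator $R_\alpha$ is self-adjoint, and so are $L$ and $P_t$.

Next, $W_0(h)=\sup_f\{\br{f,h}+\frac12\br{f,Lf}-\frac\alpha2\|f\|_2^2\}$ is the Moreau envelope of $T_0$. For proper convex l.s.c.\ functionals on a Hilbert space, pointwise convergence of all Moreau envelopes is equivalent to Mosco convergence, and it implies strong convergence of the proximal points \cite[Theorem 3.26]{Att}. This proves ii), and also
\begin{equation}\label{eq:strong}
 F_\eps\to F=R_\alpha h,\qquad\sigma_\eps\to h-\alpha F=-LF\qquad\text{in }L^2 .
\end{equation}

\textbf{Spectral bound.} Let $h\in L^\infty$. For the stationary solution $g_t=1$, inequality \eqref{eq:key} gives $\lambda\int k_\eps\de\pi\le-\int\log\rho_\eps\de\pi$. We divide by $\eps^2$ and use \eqref{eq:bounds} to get
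\[
 \lambda T_\eps(\sigma_\eps)\le\tfrac12\|\sigma_\eps\|_2^2+O(\eps).
\]
By \eqref{eq:strong}, $T_\eps(\sigma_\eps)=W_\eps(h)-\frac\alpha2\|F_\eps\|_2^2\to-\frac12\br{F,LF}$. This proves iii) on $R_\alpha L^\infty$, which is a core for $L$.
\end{proof}

\section{Existence of EVI flows as limits of minimizing movements}\label{sec:exist}

In this section, all ground costs are finite and continuous. No growth or moment condition is imposed.

\subsection{Stability}

For transport structures on the same spaces, we write $\St_n\to\St$ if $c_n\to c$ uniformly on compact sets, $m_n\to m$, and $\pi_n\to\pi$. In this case, tightness of optimal plans, Skorokhod's representation theorem, and Fatou's lemma give
\begin{equation}\label{eq:liminf}
 C(\nu,\mu)\le\liminf_nC_n(\nu_n,\mu_n)\qquad\text{whenever }\nu_n\to\nu,\ \mu_n\to\mu .
\end{equation}

\begin{theorem}[Stability]\label{thm:stab}
Let $\St_n\to\St$, and let each $\St_n$ generate an $\EVI_\lambda$ flow. Then so does $\St$. Moreover, if the densities $g_n$ are uniformly bounded and $g_n\pi_n\to g\pi$, then $(P^n_tg_n)\pi_n\to(P_tg)\pi$ for every $t\ge0$.
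\end{theorem}

The delicate term is the cost on the right-hand side of \eqref{eq:evi}, which need not be upper semicontinuous. We handle it by adapting the test measure.

\begin{lemma}[Recovery of test measures]\label{lem:rec}
Let $\St_n\to\St$, and let $\mu_n\to\mu$ with $\mu_n\le M\pi_n$. If $H(\nu|m)$ and $C(\nu,\mu)$ are finite, there are $\nu_n\to\nu$ such that
\[
 \limsup_nH(\nu_n|m_n)\le H(\nu|m),\qquad\limsup_nC_n(\nu_n,\mu_n)\le C(\nu,\mu).
\]
\end{lemma}
\begin{proof}
By Skorokhod's theorem, there are couplings of $m$ with $m_n$, and of $\mu$ with $\mu_n$, under which the distance between the two points tends to $0$ in probability. Let $(x,y)$ be a random pair whose law is optimal for $C(\nu,\mu)$. Draw $x_n$ given $x$, and $y_n$ given $y$, according to these couplings. Since $\nu\ll m$, we have $(x_n,y_n)\to(x,y)$ in probability, and hence $c_n(x_n,y_n)\to c(x,y)$ in probability. The law of $y_n$ is $\mu_n$. The law $w_nm_n$ of $x_n$ has entropy at most $H(\nu|m)$, by data processing.

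The event $\{c_n(x_n,y_n)>c(x,y)+1\}$ has probability $\delta_n\to0$. On this event, replace $x_n$ by a point drawn from $m_n(\,\cdot\,|S_n=y_n)$, which makes the cost zero. Let $\nu_n$ be the law of the modified point. Then $\nu_n\to\nu$, and the bound on $C_n$ follows by dominated convergence.

The $m_n$-density of $\nu_n$ is $w_n-a_n+b_n$, where $0\le a_n\le w_n$, $0\le b_n\le M$, and both $a_n$ and $b_n$ have integral $\delta_n$. The function $U(z)=z\log z$ is convex and superadditive, with $-U(z)\le\sqrt z$ and $U'(z)\le2\sqrt z$. Therefore
\[
 U(w_n-a_n+b_n)\le U(w_n)+\sqrt{a_n}+2b_n\sqrt{w_n+M}.
\]
By the Cauchy--Schwarz inequality, $H(\nu_n|m_n)\le H(\nu|m)+\sqrt{\delta_n}+2\sqrt{M(1+M)\delta_n}$.
\end{proof}

\begin{proposition}[Limits of approximate solutions]\label{prop:limit}
Let $\St_n\to\St$, and let $\vartheta_n$ be non-decreasing functions converging locally uniformly to the identity of $[0,+\infty)$. Suppose that the curves $\mu^n_t\le M\pi_n$ satisfy \eqref{eq:evi} for $\St_n$, with $t-s$ replaced by $\vartheta_n(t)-\vartheta_n(s)$. Then a subsequence converges, at every time, to an $\EVI_\lambda$ solution for $\St$.
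\end{proposition}
\begin{proof}
The measures $\mu^n_t\le M\pi_n$ and their lifts $\hat\mu^n_t\le Mm_n$ form tight families. As in \eqref{eq:modulus},
\[
 C_n(\hat\mu^n_s,\mu^n_t)\le E_{-\lambda}\big(\vartheta_n(t)-\vartheta_n(s)\big)\log M\qquad\forall\,s\le t.
\]
Let $s_n\le t_n$ be bounded, with $t_n-s_n\to0$. Let $(\nu,\mu,\mu')$ be a limit point of $(\hat\mu^n_{s_n},\mu^n_{s_n},\mu^n_{t_n})$. Then $\nu\le Mm$ and $\mu,\mu'\le M\pi$. By \eqref{eq:liminf}, $C(\nu,\mu)=C(\nu,\mu')=0$, so $\mu=\mu'$ by \eqref{eq:zero}. The curves are thus asymptotically equicontinuous, and the Arzel\`a--Ascoli argument gives a subsequence converging at every time to a curve $\mu_t\le M\pi$.

Fix $s<t$ and $\nu$ such that the right-hand side of \eqref{eq:evi} is finite. Apply Lemma \ref{lem:rec} to $\mu^n_s\to\mu_s$, and test the $n$-th inequality with $\nu_n$. We conclude by \eqref{eq:liminf} and the joint lower semicontinuity of $H$.
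\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Given a density $g\le M$, there are densities $g_n\le M$ with $g_n\pi_n\to g\pi$: take conditional expectations of $g$ under Skorokhod couplings of $\pi$ and $\pi_n$. For any such sequence, $P^n_tg_n\le M$. Proposition \ref{prop:limit} then yields a solution starting from $g\pi$, so $\St$ generates a flow. By Theorem \ref{thm:main}, the limit does not depend on the subsequence.
\end{proof}

\subsection{The implicit scheme}

Let $\tau>0$, and let $\mu$ have bounded density. We define
\begin{equation}\label{eq:jko}
 \nu^+:=\argmin_{\nu\in\calP(\X)}\Big\{H(\nu|m)+\frac{C(\nu,\mu)}{\tau}\Big\},\qquad J_\tau\mu:=S_\#\nu^+ .
\end{equation}
The minimizer exists by compactness and is unique by strict convexity. Comparison with $\hat\mu$ gives
\begin{equation}\label{eq:descent}
 H(J_\tau\mu|\pi)\le H(\nu^+|m)\le H(\mu|\pi).
\end{equation}
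The next hypothesis is the discrete EVI, which plays the role of cross-concavity in \cite{LAF,AFSS}.

\begin{theorem}[Convergence of the implicit scheme]\label{thm:mm}
Suppose that, for all small $\tau$, all $\mu$ with bounded density, and all $\nu\in\calP(\X)$,
\begin{equation}\label{eq:devi}
 (1+\lambda\tau)C(\nu,J_\tau\mu)+\tau H(J_\tau\mu|\pi)\le C(\nu,\mu)+\tau H(\nu|m).
\end{equation}
Then $\St$ generates an $\EVI_\lambda$ flow. Moreover, $J_\tau^{\lfloor t/\tau\rfloor}(g\pi)\to(P_tg)\pi$ as $\tau\downarrow0$, for every bounded density $g$ and every $t\ge0$.
\end{theorem}
\begin{proof}
\textbf{Maximum principle.} We claim that $\mu\le M\pi$ implies $\nu^+\le Mm$, and hence $J_\tau\mu\le M\pi$. Write $\nu^+=wm$, $A=\{w>M\}$, and $m_y=m(\,\cdot\,|S=y)$. Let $\gamma$ be optimal for $C(\nu^+,\mu)$.

Suppose that, for some $\delta>0$, the restriction $\eta$ of $\gamma$ to $A\times\{y:m_y(A^c)\ge\delta\}$ is nonzero. Let $\eta'$ have the same second marginal as $\eta$, with conditional law $m_y(\,\cdot\,|A^c)$ given $y$. Its cost is zero, so the plan $\gamma+s(\eta'-\eta)$ costs no more than $\gamma$ for $s\in[0,1]$. The first marginal of this plan is $(w+s(b-a))m$, where $0\le a\le w\one_A$, $0\le b\le(M/\delta)\one_{A^c}$, and $\int a\de m=\int b\de m>0$. By convexity and monotone convergence, the right derivative of its entropy at $s=0$ is $\int(b-a)\log(w/M)\de m<0$. This contradicts the minimality of $\nu^+$.

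Hence $m_y(A)=1$ for $\gamma$-a.e.\ $(x,y)\in A\times\Y$. It follows that
\[
 \nu^+(A)\le\mu\{y:m_y(A)=1\}\le M\pi\{y:m_y(A)=1\}\le Mm(A),
\]
which forces $m(A)=0$.
\smallskip

\textbf{Passage to the limit.} Define $\delta_\tau$ by $E_\lambda(\delta_\tau)=\tau$, so that $e^{\lambda\delta_\tau}=1+\lambda\tau$. We sum \eqref{eq:devi} over consecutive steps with weights $(1+\lambda\tau)^j$ and use \eqref{eq:descent}. This shows that $t\mapsto J_\tau^{\lfloor t/\tau\rfloor}(g\pi)$ satisfies the hypothesis of Proposition \ref{prop:limit}, with $\vartheta_\tau(t)=\lfloor t/\tau\rfloor\delta_\tau$. Every sequence $\tau_n\downarrow0$ therefore has a subsequence along which the scheme converges to a solution. Thus $\St$ generates a flow, and Theorem \ref{thm:main} identifies the limit.
\end{proof}

\subsection{Existence of the flow for Bregman costs}

We turn to Example \ref{ex:breg}. The elements of $\supp\pi$ are affine minorants of $u$. Only one such minorant touches $u$ at a point of differentiability, so \eqref{eq:diss} holds.

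\begin{theorem}[Well-posedness for every convex function]\label{thm:breg}
Let $\Omega\subset\R^d$ be open and convex, let $u:\Omega\to\R$ be convex, and let $m=e^{-V}\!\de x\in\calP(\Omega)$. Suppose that $V-\lambda u:\Omega\to\R$ is convex for some $\lambda\ge0$. Then \eqref{eq:devi} holds for all $\tau>0$, so all the conclusions of Theorems \ref{thm:main} and \ref{thm:mm} hold.

If $(u_n,V_n)$ satisfy the same assumptions and converge pointwise to $(u,V)$, then the semigroups converge as in Theorem \ref{thm:stab}.
\end{theorem}

We need the convexity of the entropy along generalized geodesics \cite[Section 9.2]{AGS08}, without moment assumptions. For points $x_0,x_1$ and a function $v$, we write
\[
 x_s=(1-s)x_0+sx_1,\qquad\Delta_sv=(1-s)v(x_0)+sv(x_1)-v(x_s).
\]

\begin{lemma}\label{lem:gg}
Under the assumptions of Theorem \ref{thm:breg}, let $\mu\ll\pi$, and let $H(\nu_i|m)$ and $C(\nu_i,\mu)$ be finite for $i=0,1$. Then there are random variables $x_0,x_1,y$ such that $(x_i,y)$ is optimal for $C(\nu_i,\mu)$ and the law $\nu_s$ of $x_s$ satisfies
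\begin{equation}\label{eq:gg}
 H(\nu_s|m)+\E\Delta_sV\le(1-s)H(\nu_0|m)+sH(\nu_1|m)\qquad\forall\,s\in[0,1].
\end{equation}
\end{lemma}
\begin{proof}
For $\mu$-a.e.\ $y$, we have $y(x)=p\cdot x-u^*(p)$, where $p$ is the slope of $y$. So $y$ is determined by $p$, and $c(x,y)=u(x)+u^*(p)-p\cdot x$. Let $\beta$ be the law of $p$. An optimal plan of finite cost is $c$-cyclically monotone \cite[Theorem 5.10]{Vil}, so it induces a coupling of $\nu_i$ and $\beta$ with cyclically monotone support. Since $\nu_i$ is absolutely continuous, there is only one such coupling \cite{McC}.

Choose absolutely continuous, compactly supported measures $\beta^j\to\beta$. Let $\nu_i^j$ be $\nu_i$ conditioned on $K_j$, where the compact convex sets $K_j$ increase to $\Omega$. Then $H(\nu_i^j|m)\to H(\nu_i|m)$. Let $\Theta_i$ be the Brenier map from $\beta^j$ to $\nu_i^j$, and set $\Theta_s=(1-s)\Theta_0+s\Theta_1$. As in the proof of \cite[Proposition 9.3.9]{AGS08}, we have $(\Theta_s)_\#\beta^j=w_sm$, where
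\[
 w_s(\Theta_s)\,e^{-V(\Theta_s)}\det\nabla\Theta_s=\frac{\de\beta^j}{\de p}\qquad\beta^j\text{-a.e.}
\]
Let $p^j$ have law $\beta^j$, and set $x_i^j=\Theta_i(p^j)$. By concavity of $\log\det$, almost surely,
\begin{equation}\label{eq:pointwise}
 \log w_s(x^j_s)+\Delta_sV\le(1-s)\log w_0(x^j_0)+s\log w_1(x^j_1).
\end{equation}
Taking expectations gives \eqref{eq:gg} at level $j$.

The laws of $(x_0^j,x_1^j,p^j)$ are tight in $\Omega^2\times\R^d$. Let $(x_0,x_1,p)$ be distributed according to a limit point. Cyclical monotonicity passes to the limit, so $(x_i,p)$ is the coupling identified above. Finally, \eqref{eq:gg} passes to the limit, because $H$ is l.s.c.\ and $\Delta_sV$ is continuous and non-negative on $\Omega^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:breg}]
We may assume that the right-hand side of \eqref{eq:devi} is finite. Apply Lemma \ref{lem:gg} with $\nu_0=\nu^+$ and $\nu_1=\nu$. Since $y$ is an affine minorant of $u$,
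\[
 C(\nu_s,\mu)\le\E c(x_s,y)=(1-s)C(\nu^+,\mu)+sC(\nu,\mu)-\E\Delta_su .
\]
We also have $\Delta_sV\ge\lambda\Delta_su$. Comparing $\nu^+$ with $\nu_s$ in \eqref{eq:jko} therefore gives
\[
 (1+\lambda\tau)\frac{\E\Delta_su}{s}+\tau H(\nu^+|m)+C(\nu^+,\mu)\le C(\nu,\mu)+\tau H(\nu|m).
\]
Almost surely $u$ is differentiable at $x_0$, so $\Delta_su/s\to c(x_1,Sx_0)$ as $s\downarrow0$. The pair $(x_1,Sx_0)$ couples $\nu$ and $J_\tau\mu$. Fatou's lemma and \eqref{eq:descent} now give \eqref{eq:devi}.

For the last assertion, convexity implies that $u_n\to u$ locally uniformly and that $\nabla u_n\to\nabla u$ almost everywhere. By Scheff\'e's lemma, $m_n\to m$ in total variation. Hence $\pi_n\to\pi$ and $\St_n\to\St$.
\end{proof}

\begin{continued}{ex:breg}
Suppose that $u\in C^3$, $D^2u>0$, and $V\in C^1$, and identify $S(\Omega)$ with $\Omega$. Then $L$ extends the mirror Langevin operator
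\[
 \mathcal Lf=e^V\operatorname{div}\big(e^{-V}(D^2u)^{-1}\nabla f\big),\qquad f\in C_c^\infty(\Omega).
\]
To see this, let $|\eps|$ be small. The map $\Theta=\mathrm{id}-\eps(D^2u)^{-1}\nabla f$ is a diffeomorphism of $\Omega$. The function $u^*-\eps f\circ(\nabla u)^{-1}$ is convex, and its gradient at $\nabla u(x)$ is $\Theta(x)$. So $y\mapsto\eps f(y)-c(\Theta(x),y)$ is maximal at $y=x$, and $(\eps f,(\mathrm{id},\Theta^{-1})_\#m)$ is a calibration. It has $k=O(\eps^2)$ and $\log\rho=V-V\circ\Theta+\log\det D\Theta=-\eps\mathcal Lf+o(\eps)$, uniformly. Lemma \ref{lem:key}, with both signs of $\eps$, gives $P_tf-f=\int_0^tP_s\mathcal Lf\de s$.
\end{continued}

\subsection{Porous medium equations}

The flow of the entropy also controls nonlinear diffusions, which are gradient flows of power-law energies in the quadratic case \cite{Otto}. For $r>1$, set $H_r(wm|m)=\frac1{r-1}\int(w^r-1)\de m$, and let $H_r=+\infty$ on measures that are not absolutely continuous.

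\begin{theorem}[Power-law energies]\label{thm:pme}
Let $\St$ generate an $\EVI_\lambda$ flow with generator $L$, and let $r>1$. Let $\mu_t=g_t\pi$ have uniformly bounded densities and satisfy \eqref{eq:evi} with $H_r$ in place of $H$, for some parameter $\lambda'\in\R$. Then
\begin{equation}\label{eq:pme}
 g_t=g_0+L\int_0^tg_s^r\de s\qquad\forall\,t\ge0,
\end{equation}
and the curve is determined by $g_0$. In the setting of Theorem \ref{thm:breg}, such a curve exists with $\lambda'=0$ for every bounded density $g_0$, and it is the limit of the scheme \eqref{eq:jko} for $H_r$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:cont} holds with the same proof. The norm $\|g_t\|_r$ is monotone, so $t\mapsto g_t$ is strongly continuous in $L^r$ outside a countable set. In the proof of Lemma \ref{lem:key}, the bound \eqref{eq:dp} becomes $H_r(\nu|m)\le H_r(\mu_s|\pi)+\frac1{r-1}\br{\rho^{1-r}-1,g_s^r}$. The Riemann sums still converge, and we obtain
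\[
 \br{f,g_t-g_0}+\lambda'\int_0^t\br{k,g_s}\de s\le\frac{\br{\rho^{1-r}-1,v_t}}{r-1},\qquad v_t:=\int_0^tg_s^r\de s .
\]
Use the calibrations of Lemma \ref{lem:res} for $\pm h$ and $\alpha=1$, divide by $\eps$, and apply \eqref{eq:bounds} and \eqref{eq:strong}. This gives $\br{R_1h,g_t-g_0}=\br{R_1h-h,v_t}$ for all $h\in L^\infty$, which is \eqref{eq:pme}.

For two solutions with the same initial datum, $z=v-\tilde v$ is Lipschitz in $L^2$, and $Lz=g-\tilde g$ is bounded and weakly continuous. By self-adjointness of $L$,
\[
 \int_0^t\br{g_s-\tilde g_s,g_s^r-\tilde g_s^r}\de s=\int_0^t\br{Lz_s,\dot z_s}\de s=\tfrac12\br{Lz_t,z_t}\le0 .
\]
Hence $g=\tilde g$.

For existence, we repeat the arguments of this section, replacing the bound $\log M$ by $M^{r-1}/(r-1)$. The form of $H$ enters in three further places. In Lemma \ref{lem:rec}, the $L^r(m_n)$ norm of $w_n-a_n+b_n$ is at most the sum of those of $w_n$ and $b_n$, and the latter tends to $0$. In the maximum principle, $\log(w/M)$ becomes a positive multiple of $w^{r-1}-M^{r-1}$. In Lemma \ref{lem:gg}, we drop $\Delta_sV$ from \eqref{eq:pointwise} and apply the convex increasing function $z\mapsto e^{(r-1)z}$, which gives $H_r(\nu_s|m)\le(1-s)H_r(\nu_0|m)+sH_r(\nu_1|m)$.
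\end{proof}

\section{Markov chains as EVI flows}\label{sec:chains}

In this section, $\Y=\supp\pi=\{1,\dots,N\}$ with $N\ge2$, and $c$ is bounded. We write $c_i=c(\cdot,i)$. A Markov generator has the form $Lf(i)=\sum_{j\ne i}q_{ij}(f_j-f_i)$ with $q_{ij}\ge0$. It is \emph{reversible} if $\pi_iq_{ij}=\pi_jq_{ji}$.

\begin{theorem}[EVI flows on finite sets]\label{thm:chains}
\leavevmode
\begin{enumerate}[\rm i)]
\item If $\St$ generates an $\EVI_\lambda$ flow, then its generator $L$ is irreducible and reversible. Moreover, for every positive density $g$ there is $K$ such that, for all small $\tau$,
\[
 \max_i\big|J_\tau^n(g\pi)(i)-\pi_i\,e^{n\tau L}g(i)\big|\le Kn\tau^2\qquad\forall\,n\ge1.
\]
\item Every irreducible reversible generator is the generator of an $\EVI_\lambda$ flow for the maximum cost of Example \ref{ex:max}, for some $m$ and some $\lambda\in\R$.
\end{enumerate}
\end{theorem}

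\subsection{A criterion in terms of cells}

For $f\in\R^N$, we set
\[
 A_i(f):=\Big\{x:f_i-c_i(x)=\max_j\big(f_j-c_j(x)\big)\Big\},\qquad Z_i(f):=\int_{A_i(f)}e^{\lambda c_i}\de m .
\]

\begin{lemma}[Cell criterion]\label{lem:cell}
Let $L$ be a reversible generator. A curve $\mu_t=(e^{tL}g_0)\pi$ is an $\EVI_\lambda$ solution if
\begin{equation}\label{eq:cellsum}
 \sum_{i:\,\mu_t(i)>0}\mu_t(i)\Big(Lf(i)+\log\frac{Z_i(f)}{\pi_i}\Big)\le0\qquad\forall\,t>0,\ f\in\R^N .
\end{equation}
Moreover, $\St$ generates an $\EVI_\lambda$ flow with generator $L$ if and only if
\begin{equation}\label{eq:cell}
 Z_i(f)\le\pi_i\,e^{-Lf(i)}\qquad\forall\,i\in\Y,\ f\in\R^N .
\end{equation}
\end{lemma}
\begin{proof}
Let $\nu$ have finite entropy. By Kantorovich duality,
\[
 C(\nu,\mu)=\max_f\Big\{\sum_if_i\,\mu(i)-\int\max_j(f_j-c_j)\de\nu\Big\},
\]
and we may restrict to $0\le f\le\sup c$. So $t\mapsto C(\nu,\mu_t)$ is Lipschitz. At a point of differentiability, its derivative is $\sum_i\mu_t(i)Lf(i)$, where $f$ is a maximizer. An optimal plan has the form $\sum_i\mu_t(i)\,\nu_i\otimes\delta_i$, with $\nu_i$ concentrated on $A_i(f)$. Jensen's inequality and the bound $\mu_t(i)\nu_i\le\nu$ give, respectively,
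\[
 \lambda\int c_i\de\nu_i-H(\nu_i|m)\le\log Z_i(f),\qquad \sum_i\mu_t(i)H(\nu_i|m)\le H(\nu|m)-\sum_i\mu_t(i)\log\mu_t(i).
\]
Together with \eqref{eq:cellsum}, these yield \eqref{eq:intro} for a.e.\ $t$. The entropy is non-increasing along a Markov chain, so integration gives \eqref{eq:evi}. In particular, \eqref{eq:cell} is sufficient.

For necessity, assume $Z_i(f)>0$. Take $\mu_0=\delta_i$ and $\nu=Z_i(f)^{-1}e^{\lambda c_i}\one_{A_i(f)}m$, and set $\kappa=C(\nu,\delta_i)$. Then $H(\nu|m)=\lambda\kappa-\log Z_i(f)$. On $A_i(f)$ we have $c_j\ge c_i+f_j-f_i$, so $C(\nu,\mu_t)\ge\kappa+e^{tL}f(i)-f_i$. Insert these in \eqref{eq:evi} with $s=0$, divide by $t$, and let $t\downarrow0$. We obtain $Lf(i)-\log\pi_i\le-\log Z_i(f)$.
\end{proof}

\begin{example}[Existence from all data is needed]\label{ex:nonunique}
Let $\X=[-1/2,1]$, $N=2$, $c_1(x)=x^+$, $c_2(x)=x^-$, and $\lambda=0$. Let $m$ have Lebesgue density $1$ on $[-1/2,0]$ and $1/2$ on $[0,1]$, so that $\pi=(1/2,1/2)$. For $f=(0,a)$, the two cells meet at $x=-a$. Hence $2Z_1(f)\le e^{-\theta a}$ and $2Z_2(f)\le e^{\theta a}$, where $\theta=2$ if $a\ge0$ and $\theta=1$ if $a<0$.

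Consider the chain with $q_{12}=q_{21}=q$ started from $\delta_1$, for which $\mu_t(1)\ge\mu_t(2)$. The sum in \eqref{eq:cellsum} is at most $(\mu_t(1)-\mu_t(2))(q-\theta)a$. This is non-positive for every $q\in[1,2]$. So a continuum of $\EVI_0$ solutions starts from $\delta_1$.
\end{example}

The criterion shows that $L$ is the derivative of the masses of the cells.

\begin{lemma}\label{lem:expand}
Assume \eqref{eq:cell}. Then $m(0<c_i\le a)=O(a)$ as $a\downarrow0$. Moreover, if some plan in $\Pi(m,\kappa)$ is concentrated on $\bigcup_iA_i(f)\times\{i\}$, then, as $f\to0$,
\begin{equation}\label{eq:expand}
 \kappa(i)=\pi_i\big(1-Lf(i)\big)+O(\|f\|_\infty^2).
\end{equation}
\end{lemma}
\begin{proof}
We have $\{c_i\le a\}\subset A_i(a\one_{\{i\}})$ and $m(c_i=0)=\pi_i$, so the first claim follows from \eqref{eq:cell}. On $A_i(f)$, we have $c_i\le f_i-f_{Sx}\le2\|f\|_\infty$ almost everywhere. Hence
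\[
 \kappa(i)\le m(A_i(f))\le Z_i(f)+O(\|f\|_\infty^2)\le\pi_i\big(1-Lf(i)\big)+O(\|f\|_\infty^2).
\]
Both $\kappa(i)$ and $\pi_i(1-Lf(i))$ sum to $1$, which gives the matching lower bound.
\end{proof}

\begin{continued}{ex:breg}
Let $\Omega$ be bounded, and let $V$ be convex and continuous on $\overline\Omega$. Let $u=\max_iy_i$, where the distinct affine functions $y_i$ have slopes $p_i$ and the cells $\Omega_i=\{u=y_i\}$ have positive volume. Theorem \ref{thm:breg} applies with $\lambda=0$. By \eqref{eq:expand} and the formula for the derivative of the mass of a Laguerre cell, see \cite{KMT}, the rates of the flow are
\[
 q_{ij}=-\frac1{\pi_i}\frac{\partial\, m(A_i(f))}{\partial f_j}\Big|_{f=0}=\frac{1}{m(\Omega_i)\,|p_i-p_j|}\int_{\Omega_i\cap\Omega_j}e^{-V}\de\mathcal H^{d-1}.
\]
For $y_i(x)=p_i\cdot x-|p_i|^2/2$, this is the two-point finite-volume scheme on the Voronoi mesh with sites $p_i$. As the sites become dense, $u\to|x|^2/2$, so the semigroups converge with no condition on the shape of the cells.
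\end{continued}

\subsection{Realization of chains and convergence of the scheme}

\begin{proof}[Proof of Theorem \ref{thm:chains}]
\textbf{Irreducibility.} In i), reversibility follows from Theorem \ref{thm:main}. Let $I$ be a communicating class, and let $f=a\one_I$ with $a>\sup c$. Then $Lf=0$. For $i\in I$, the cell $A_i(f)$ contains $\{c_i=0\}$, so \eqref{eq:cell} forces $m(A_i(f))=\pi_i$. These cells cover $\X$. Thus $\pi(I)=1$ and $I=\Y$.
\smallskip

\textbf{Error estimate.} Consider one step of the scheme from $\mu=g\pi$, and write $J_\tau\mu=g^+\pi$. Let $\sum_i(w_im)\otimes\delta_i$ be optimal for $C(\nu^+,\mu)$, and set $w=\sum_iw_i$. The functions $w_i$ minimize $\int(w\log w+\tau^{-1}\sum_ic_iw_i)\de m$ with their integrals prescribed. Hence $\log w+c_i/\tau$ equals its essential infimum $\psi_i$ almost everywhere on $\{w_i>0\}$. In other words,
\[
 \log w=\max_i(\psi_i-c_i/\tau),\qquad w_i=0\text{ outside }A_i(\tau\psi).
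\]
If $\psi_i$ is maximal, then $w_i=e^{\psi_i}$ on $\{S=i\}$, so $g_i\ge e^{\psi_i}$. If $\psi_i$ is minimal, then $A_i(\tau\psi)\subset\{S=i\}$ up to a null set, so $g_i\le e^{\psi_i}$. Therefore $e^\psi$, $w$, and $g^+$ take values in $[\min g,\max g]$. The constants below are thus uniform along the iteration.

For $a\in\R$, define a plan with first marginal $m$ as follows. If $\log w(x)>a$, send $x$ to $i$ with probability $w_i(x)/w(x)$. Otherwise, send $x$ to $Sx$. Since $\max_i(\psi_i\vee a-c_i/\tau)=(\log w)\vee a$, this plan is concentrated on the cells of $\tau(\psi\vee a)$. Its second marginal $\kappa^a$ satisfies
\[
 \kappa^a(i)-\pi_i=\int_{\{\log w>a\}}\Big(\frac{w_i}{w}-\one_{\{S=i\}}\Big)\de m .
\]
Multiply by $e^a$ and integrate over $a<\max\psi$. The right-hand side becomes $\pi_i(g_i-g_i^+)$. On the left we use \eqref{eq:expand}, and we note that $\int_{-\infty}^{\max\psi}e^a(\psi\vee a)\de a$ differs from $e^\psi$ by a constant. This gives
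\[
 g^+=g+\tau Le^\psi+O(\tau^2).
\]
By Lemma \ref{lem:expand}, $w=e^{\psi}\circ S$ outside a set of measure $O(\tau)$. So $e^\psi=g^++O(\tau)=g+O(\tau)$, and $g^+=e^{\tau L}g+O(\tau^2)$. As $e^{\tau L}$ is a contraction in $L^\infty$, the errors of $n$ steps add up to $O(n\tau^2)$.
\smallskip

\textbf{Construction of $m$.} We turn to ii). Write $i\sim j$ if $q_{ij}>0$, and let $\mathsf d$ be the graph distance. Let $\underline q$ be the smallest positive rate, and set
\[
 \bar q=\max_i\sum_{j\ne i}q_{ij},\qquad\delta=\frac1{4\bar q},\qquad\beta=4\bar q^2 .
\]
Choose $\Lambda\ge2\beta/\underline q$ so large that $8e^{-\Lambda\delta}\le(\underline q\delta)^2\min_i\pi_i$, and set $\lambda=-\Lambda$.

We define a random vector $z\in[0,N\delta]^N$. Draw a root $o$ with law $\pi$, and set $z_o=0$. If $\mathsf d(o,j)\ge2$, set $z_j=\delta\,\mathsf d(o,j)$. For the neighbours $j\sim o$, draw $z_j\in(0,\delta]$ independently, with
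\[
 \PP(z_j\ge b\,|\,o)=\exp(-q_{oj}b-\beta b^2)\qquad\text{for }0\le b\le\delta .
\]
Let $m$ be the law of $x=-z$. Then $c(x,i)=z_i$, $Sx=o$, and $S_\#m=\pi$.
\smallskip

\textbf{Verification of \eqref{eq:cell}.} Fix $i$ and $f$. For $j\sim i$, put $a_j=f_i-f_j$, and set $A=\sum_{j\sim i}q_{ij}a_j^+$ and $B=\sum_{j\sim i}q_{ij}a_j^-$. Then $-Lf(i)=A-B$, and
\[
 Z_i(f)\le\E\big[e^{-\Lambda z_i}\one_G\big],\qquad G:=\{z_i-z_j\le a_j\ \text{ for all }j\sim i\}.
\]
The values of $z$ at neighbouring states differ by at most $2\delta$. So $G$ is empty unless $a_j\ge-2\delta$ for all $j\sim i$, and we may assume $B\le2\delta\bar q=1/2$. We split the expectation into three parts.
\begin{itemize}
\item If $z_i=0$, then $o=i$. Since $B\le\bar q\max_ja_j^-$, this case contributes at most
\[
 \pi_i\prod_{j\sim i}\exp\big(-q_{ij}a_j^--\beta(a_j^-)^2\big)\le\pi_ie^{-B-4B^2}.
\]
\item If $0<z_i<\delta$, then $o=j$ for some $j\sim i$, and $G$ forces $z_i\le a_j$. The conditional density of $z_i$ at $s\in(0,\delta)$ is at most $q_{ji}+2\beta s\le q_{ji}e^{\Lambda s}$. By reversibility, this case contributes at most $\sum_{j\sim i}\pi_jq_{ji}a_j^+=\pi_iA$.
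\item If $z_i\ge\delta$, then the predecessor $j$ of $i$ on a shortest path from $o$ satisfies $z_j\le z_i-\delta$. So $G$ forces $a_j\ge\delta$, and hence $A\ge\underline q\delta$. If this case occurs at all, it contributes at most $e^{-\Lambda\delta}\le\pi_iA^2/8$.
\end{itemize}
For $0\le B\le1/2$, convexity gives $e^{-4B^2}\le1-\frac94B^2$ and $e^B\le1+\frac32B\le2$. Therefore
\[
 \frac{e^BZ_i(f)}{\pi_i}\le1-\frac94B^2+A+\frac32AB+\frac{A^2}4\le1+A+\frac{A^2}2\le e^A .
\]
This is \eqref{eq:cell}, and Lemma \ref{lem:cell} concludes the proof.
\end{proof}

\begin{remark}[The sign of $\lambda$]
As in the metric theory, $\lambda\ge0$ is a real restriction on the dynamics, even if the structure can be chosen freely. Consider the star with centre $0$ and leaves $1,\dots,15$. Let $\pi_0=10^{-4}$, let the leaves have equal masses, and let $\pi_jq_{j0}=1$.

Suppose that \eqref{eq:cell} holds with $\lambda\ge0$ for some structure with bounded cost, and put $\zeta_j=(c_j-c_0)/\pi_1$. At a leaf $j$, taking $f$ very negative on the other leaves, we get $m(\zeta_j\le b)\le\pi_je^b$. By Markov's inequality, with probability at least $1-e^{-2}-e/6>0.4$, all the $\zeta_j$ exceed $-2$ and at least ten of them exceed $1$.

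At the centre, \eqref{eq:cell} gives $m(\zeta_j\ge b_j\text{ for all }j)\le\pi_0$ whenever $\sum_jb_j=0$. Take five of the $b_j$ equal to $-2$ and ten equal to $1$. A union bound shows that the event above has probability at most $\binom{15}{5}\pi_0<0.31$, a contradiction.
\end{remark}

\end{document}
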